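\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\dist}{{\mathrm{dist}}}
\renewcommand{\Im}{{\rm Im}}
\renewcommand{\Re}{{\rm Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}

\begin{document}
\title[Obstructions to $\alpha$-continuity for 1D quasicrystals]{Arithmetic obstructions to uniform $\alpha$-continuity for one-dimensional quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which one-dimensional quasicrystals share the uniformly H\"older continuous spectral measures of Sturmian Schr\"odinger operators. For every aperiodic potential obtained from a primitive substitution, H\"older continuity of the density of states near a single point of the spectrum is shown to force the inflation factor to be a Pisot or Salem number. H\"older continuity also fails, at every coupling, for the Tribonacci and Rudin--Shapiro potentials. For non-Sturmian circle maps with badly approximable parameters, and for the period doubling and paperfolding potentials, we find phases with a zero-dimensional spectral measure and polylogarithmic spreading. The proofs use Galois conjugates of gap labels, resistance estimates for positive solutions, and Gram determinants of solutions.
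\end{abstract}

\maketitle

\section{Introduction}

This article concerns the operators
\begin{equation}\label{op}
[H_\omega u](n)=u(n+1)+u(n-1)+\omega_n u(n)
\end{equation}
in $\ell^2(\ZZ)$, where $\omega$ ranges over a subshift $\Omega$ whose alphabet is a finite set of real numbers. The coupling constant is absorbed in the alphabet and is never assumed to be small or large. Throughout, $\Omega$ is aperiodic and \emph{linearly repetitive}: for some $\kappa\in\NN$, each admissible word of length $L$ occurs in each admissible word of length $\kappa L$. All aperiodic potentials obtained from primitive substitutions are of this kind \cite{dhs}. Such an $\Omega$ is minimal and uniquely ergodic, and the spectrum $\Sigma$ of $H_\omega$ is independent of $\omega$ and has zero Lebesgue measure \cite{lenz}. We write $\mu_\omega$ for the sum of the spectral measures of $\delta_0$ and $\delta_1$, and $N$ for the density of states measure, which is the average of $\frac12\mu_\omega$. For an open interval $I$ meeting $\Sigma$, put
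$$
\varpi_I(\epsilon)=\sup_{E\in I\cap\Sigma}N\big([E-\epsilon,E+\epsilon]\big).
$$

Damanik, Killip and Lenz \cite{dkl} proved that for Sturmian potentials with rotation number of bounded density, the measures $\mu_\omega$ are uniformly $\alpha$-H\"older continuous for some $\alpha>0$, at every coupling and for every $\omega$. In particular $N$ is H\"older continuous, and every wave packet spreads at a power-law rate on time average. The result was extended to quasi-Sturmian potentials in \cite{dl}, and in the Fibonacci case the optimal exponent of $N$ is now understood \cite{dg,dgy}. The surveys \cite{d,deg} describe these developments. Zero-measure spectrum has since been established for all the standard models. It is natural to ask whether the power laws are equally universal.

Luck \cite{luck} argued heuristically that they are not, and that potentials with large fluctuations should produce essential singularities instead; see also \cite{djr} for the Rudin--Shapiro sequence. The rigorous results in this direction that we know of concern particular models. Liu, Qu and Yao used trace maps to find energies with stretched exponential transfer matrices in the Thue--Morse case \cite{lqy1} and with unbounded trace orbits in the period doubling case \cite{lqy2}. Munger \cite{mu} showed that $N$ is not H\"older continuous for Sturmian potentials with typical rotation number at large coupling. Our first result applies to every primitive substitution and every sampling function.

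\begin{theorem}\label{pisot}
Let $\sigma$ be a primitive substitution with subshift $(X,S)$ and Perron--Frobenius eigenvalue $\xi$. Let $f:X\to\RR$ be locally constant, and suppose that $\Omega=\{(f(S^nx))_{n\in\ZZ}:x\in X\}$ is aperiodic. Assume that $\xi$ has an algebraic conjugate $\xi_*\ne\xi$ with $|\xi_*|>1$. Let $D$ be the degree of $\xi$ and $\nu=\log|\xi_*|/\log\xi\in(0,1)$. Then
$$
\limsup_{\epsilon\downarrow0}\,\big(\log\tfrac1\epsilon\big)^{1/\eta}\,\varpi_I(\epsilon)=\infty
$$
for every open interval $I$ meeting $\Sigma$ and every $0<\eta<\min\{\nu,(1-\nu)/D\}$.
\end{theorem}

\begin{coro}
If the density of states of an aperiodic primitive substitution potential is H\"older continuous on some open interval meeting the spectrum, then the inflation factor is a Pisot or Salem number.
\end{coro}

This is a counterpart, for Schr\"odinger operators, of the Bombieri--Taylor condition for Bragg peaks \cite{bt}. It covers the binary non-Pisot substitution $a\mapsto ab$, $b\mapsto aaa$. Nothing is assumed about the fluctuations of $f$. When these are known to be large, a short argument gives an explicit exponent, whatever the inflation factor.

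\begin{theorem}\label{fluct}
Let $\bar\omega$ be the mean of $\omega_0$, and let $c,\eta>0$. Suppose that for all large $L$ some admissible word $w$ with $|w|\le L$ obeys $|\sum_j(w_j-\bar\omega)|\ge cL^\eta$. Then $\varpi_\RR(\epsilon)\ge c'(\log\frac1\epsilon)^{-1/\eta}$ for some $c'>0$ and all small $\epsilon$. For the Rudin--Shapiro potential with values $\pm\lambda\neq0$, this holds with $\eta=\frac12$.
\end{theorem}

One might hope that H\"older continuity is restored for Pisot units, where the fluctuations are bounded. It fails for the best known examples beyond the Fibonacci one. The $k$-bonacci substitution is defined on $\{1,\dots,k\}$ by $\sigma(a)=1\,(a+1)$ for $a<k$ and $\sigma(k)=1$. The case $k=2$ is the Fibonacci substitution and $k=3$ is the Tribonacci substitution.

\begin{theorem}\label{trib}
Let $k\ge3$, let $v:\{1,\dots,k\}\to\RR$ be non-constant, and let $\omega_n=v(x_n)$ with $x$ in the $k$-bonacci subshift. Then, with $E_*=\max\Sigma$,
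$$
\limsup_{\epsilon\downarrow0}\,\epsilon^{-\alpha}N\big([E_*-\epsilon,E_*]\big)=\infty\qquad\text{for every }\alpha>0 .
$$
\end{theorem}

A measure can be $\alpha$-continuous without being uniformly $\alpha$-H\"older. Our last theorem excludes this weaker property too, along with its dynamical consequences. It applies when two sequences of the hull differ at a single site. Sturmian sequences narrowly avoid this, since their exceptional pairs differ at two adjacent sites.

\begin{theorem}\label{defect}
Suppose that $\omega,\tilde\omega\in\Omega$ differ at the site $0$ and nowhere else. Then the spectral measure of the pair $(H_\omega,\delta_0)$ is carried by a set of packing dimension zero, and $N$ is not H\"older continuous. Moreover, for some $C<\infty$,
\begin{equation}\label{slow}
\lim_{T\to\infty}\ \frac2T\int_0^\infty e^{-2t/T}\sum_{|n|>(\log T)^C}\big|\langle\delta_n,e^{-itH_\omega}\delta_0\rangle\big|^2\,dt=0 .
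\end{equation}
\end{theorem}

The period doubling and paperfolding subshifts contain such pairs. So do the circle maps below, for which the eigenvalue problem has been studied extensively; see \cite{d,hp}. Here $\|\cdot\|$ is the distance to $\ZZ$.

\begin{coro}\label{circle}
Let $\theta$ be irrational with bounded continued fraction coefficients, let $\lambda\ne0$ and $\zeta\in(0,1)$, and consider the potentials $\lambda\chi_{[0,\zeta)}(n\theta+\beta \bmod 1)$. If $\inf_{n\in\ZZ}(1+|n|)\|\zeta-n\theta\|>0$, and in particular if $\zeta$ is rational, then the conclusions of Theorem~\ref{defect} hold for $\beta=0$.
\end{coro}

By contrast, if $\zeta\in\ZZ\theta+\ZZ$ the potentials are quasi-Sturmian, and the spectrum is purely $\alpha$-continuous for every $\beta$ \cite{dkl,dl}.

\medskip

\noindent{\it Remarks.}
\begin{enumerate}
\item In each of the four theorems, the set of $\omega$ for which $\mu_\omega$ is uniformly $\alpha$-H\"older for some $\alpha>0$ is meagre; see Lemma~\ref{baire}.
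\item Lemma~\ref{trap} and \cite{lqy1} show that $N$ is not H\"older continuous in the Thue--Morse case either. So the conclusion of \cite{dkl} fails, at every non-zero coupling, for the Thue--Morse, period doubling, paperfolding, Rudin--Shapiro, binary non-Pisot and Tribonacci models.
\item We do not obtain a complete classification. Salem inflation factors and general Pisot substitutions remain open. We also make no claim about the dimension of $\mu_\omega$ for almost every $\omega$.
\end{enumerate}

The proof of Theorem~\ref{pisot} uses no trace map. It has three steps.
\begin{itemize}
\item Turn a modulus of continuity for $N$ into a bound on the transfer matrices at energies in the spectrum.
\item Deduce that a Galois conjugate of the Lyapunov exponent vanishes on the spectrum. This bounds the conjugate of a difference of gap labels by the difference itself.
\item Find two gaps for which this bound is impossible, because a non-zero algebraic integer has norm at least one.
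\end{itemize}
That gap labels lie in $\QQ(\xi)$ is due to Bellissard, Bovier and Ghez \cite{bbg}; we prove the quantitative form we need. The expansion of ergodic sums along eigenvectors of the substitution matrix is familiar from \cite{ad,bu}.

Section~2 introduces the Gram determinant used in all the proofs and relates it to $N$. Section~3 treats large fluctuations and contains the proofs of Theorems~\ref{pisot} and~\ref{fluct}. Theorem~\ref{trib} is proved in Section~4 by means of positive solutions. Section~5 establishes Theorem~\ref{defect} and Corollary~\ref{circle}.

\section{Basic properties of linearly repetitive potentials}

In this section we collect the general facts needed later. The letters $c,C$ denote positive constants whose values may change from line to line.

For a word $w=w_1\dots w_L$ and $z\in\CC$, let
$$
M(z,w)=\begin{bmatrix}z-w_L&-1\\1&0\end{bmatrix}\times\cdots\times\begin{bmatrix}z-w_1&-1\\1&0\end{bmatrix}.
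$$
By the Thouless formula, the Lyapunov exponent is $\gamma(z)=\int\log|z-E|\,dN(E)$. It is non-negative. On $\CC\setminus\Sigma$ it is positive and harmonic, and there $|w|^{-1}\log\|M(z,w)\|\to\gamma(z)$ as $|w|\to\infty$ through admissible words. The measure $N$ has no atoms and its support is $\Sigma$.

Fix $E\in\RR$ and $\omega\in\Omega$. Let $u,v$ be real solutions of $(H_\omega-E)u=0$ with Wronskian one, and put $K(j,k)=u(j)v(k)-u(k)v(j)$. For a finite interval $J\subset\ZZ$, the expression $\|\phi\|_J^2=\sum_{n\in J}|\phi(n)|^2$ is a quadratic form on the space of solutions. By Lagrange's identity, its determinant in the basis $u,v$ is
$$
\Lambda_J^2=\sum_{j,k\in J,\ j<k}K(j,k)^2 .
$$
This quantity plays a central role in \cite{jl,kkl}. It increases with $J$ and depends only on $E$ and on the word $\omega|_J$. For $L\ge2$, let $\Lambda(E,L)\ge1$ be its square root $\Lambda_J$, maximized over all admissible words of length $L$. Linear repetitivity gives, for every $\omega$,
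\begin{equation}\label{sandwich}
\Lambda(E,L)\le\Lambda_J\le\Lambda(E,L')\qquad\text{if }\kappa L\le|J|\le L' .
\end{equation}
The entries of a transfer matrix are values of $\pm K$, so that
\begin{equation}\label{norms}
\|M(E,w)\|\le2\Lambda(E,|w|+2).
\end{equation}
Suppose $g$ solves the equation with a complex energy $z$ at the sites of $J$. Let $g_0$ be the solution with energy $E$ that agrees with $g$ at the first site of $J$ and at the preceding site. By variation of constants, $g-g_0$ is obtained from $(z-E)g$ by applying a triangular matrix with entries $K(j,k)$, whose Hilbert--Schmidt norm is $\Lambda_J$. Hence, as in \cite{jl},
\begin{equation}\label{volterra}
\|g_0\|_J\le\big(1+|z-E|\Lambda_J\big)\|g\|_J .
\end{equation}
The same holds with left and right interchanged.

\begin{lemma}\label{compare}
Let $J'\subset J$ be intervals with $|J'|\ge\kappa L$ and $|J|\le L'$. Then every solution $\phi$ with energy $E$ obeys
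$$
\|\phi\|_J\le\frac{\Lambda(E,L')}{\Lambda(E,L)}\,\|\phi\|_{J'} .
$$
\end{lemma}

\noindent{\it Proof.} The two eigenvalues of the form $\|\cdot\|_J^2$ relative to $\|\cdot\|_{J'}^2$ are at least one, and their product is $\Lambda_J^2/\Lambda_{J'}^2$. Now use \eqref{sandwich}.\qed

\medskip

The next lemma shows that growth of solutions at an energy in the spectrum creates trapped states of positive density. Counting approximate eigenfunctions in this way goes back to Halperin's argument for the Anderson model; see \cite{st}.

\begin{lemma}\label{trap}
For every $E\in\Sigma$ and $L\ge2$,
$$
N\big([E-\epsilon,E+\epsilon]\big)\ge\frac1{3\kappa^2L},\qquad\text{where }\epsilon=\frac{3L}{\Lambda(E,L)} .
$$
\end{lemma}

\noindent{\it Proof.} Since $E\in\Sigma$, some $H_\omega$ has a non-zero bounded solution with energy $E$ \cite{jo}. Passing to a limit of shifts, we may assume that this solution $u$ obeys $u(0)=1=\sup|u|$. Let $v$ be the solution with $v(0)=0$ and $v(1)=1$, so that $v(-1)=-1$. The interval $[1,\kappa L]$ contains an interval $J$ of length $L$ with
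$$
\Lambda(E,L)=\Lambda_J\le\|u\|_J\|v\|_J\le L\max_J|v| .
$$
So $|v(n_+)|\ge\Lambda(E,L)/L$ for some $n_+\in[1,\kappa L]$. The same holds for some $n_-\in[-\kappa L,-1]$. Define
$$
\phi=u-\frac{u(n_+)}{v(n_+)}v\ \text{ on }[0,n_+],\qquad \phi=u-\frac{u(n_-)}{v(n_-)}v\ \text{ on }[n_-,0],
$$
and $\phi=0$ elsewhere. Then $\phi(0)=1$ and $\phi(n_\pm)=0$, and $(H_\omega-E)\phi$ is supported in $\{n_-,0,n_+\}$. Its modulus at $n_\pm$ is $1/|v(n_\pm)|$, by constancy of the Wronskian. Its modulus at $0$ is at most $1/|v(n_+)|+1/|v(n_-)|$. Thus $\|(H_\omega-E)\phi\|\le\epsilon\|\phi\|$.

The word $\omega|_{[-\kappa L,\kappa L]}$ occurs in every interval of length $3\kappa^2L$. In a union of $p$ consecutive such intervals we obtain $p$ translates of $\phi$ with disjoint supports, whose images under $H_\omega-E$ also have disjoint supports. The restriction of $H_\omega$ to this union therefore has at least $p$ eigenvalues in $[E-\epsilon,E+\epsilon]$. Let $p\to\infty$.\qed

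\begin{lemma}\label{baire}
If $N$ is not H\"older continuous, then for a dense $G_\delta$ set of $\omega$, the measure $\mu_\omega$ is not uniformly $\alpha$-H\"older continuous for any $\alpha>0$.
\end{lemma}

\noindent{\it Proof.} For $n\in\NN$, the set of $\omega$ with $\mu_\omega(I)\le n|I|^{1/n}$ for all open intervals $I$ of length at most one is closed. Suppose that one of these sets has interior. By minimality, finitely many of its shifts cover $\Omega$. Shifting $\omega$ by one site changes $\mu_\omega$ by a bounded factor. Hence all $\mu_\omega$ obey a common H\"older bound, and so does $N$. This is excluded, and Baire's theorem applies.\qed

\section{Large fluctuations and conjugate Lyapunov exponents}

In this section we show that fluctuations seen at complex energies force growth of the transfer matrices on the spectrum. In Theorem~\ref{fluct} the fluctuations are visible at $z=\infty$, and the maximum principle suffices.

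\medskip

\noindent{\it Proof of Theorem \ref{fluct}.} Let $P_w(z)$ be the upper left entry of $M(z,w)$. It is the characteristic polynomial of the finite Schr\"odinger matrix with potential $w$. Choose $R$ larger than the norms of all these matrices and of $H_\omega$. The function $g=\log|P_w|-|w|\gamma$ is subharmonic on $\CC\setminus\Sigma$. It is harmonic on $\{|z|>R\}\cup\{\infty\}$, where
$$
g(z)=-\Re\Big(z^{-1}\sum_j(w_j-\bar\omega)\Big)+O(|z|^{-2}).
$$
Since $\gamma\ge0$, the maximum principle gives $g\le b:=\max_\Sigma\log|P_w|$. Harnack's inequality for $b-g$ at $\infty$ now yields $|\sum_j(w_j-\bar\omega)|\le2Rb$. By \eqref{norms}, for each large $L$ there is $E\in\Sigma$ with $\log\Lambda(E,L)\ge cL^\eta$. Apply Lemma~\ref{trap} with $L$ a large multiple of $(\log\frac1\epsilon)^{1/\eta}$. Finally, the $\pm1$ Rudin--Shapiro sequence has mean zero, and its first $4^m$ terms sum to $2^m$.\qed

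\medskip

For Theorem~\ref{pisot} we first choose a convenient system of blocks. Replacing $\sigma$ by a power replaces $\xi$ and $\xi_*$ by powers. This leaves $\nu$ unchanged and does not increase the degree. We may therefore assume that there are letters $e,b$ such that $eb$ is admissible, $\sigma(e)$ ends in $e$, and $\sigma(b)$ begins with $b$.

Cut a sequence of $X$ in the middle of every occurrence of $eb$. The resulting pieces, the return words, form a finite set $\mathcal R$. For $r\in\mathcal R$, the word $\sigma(r)$ is again a concatenation of return words. Let $\mathsf A_{rr'}$ count the occurrences of $r'$ in this concatenation. The matrix $\mathsf A$ is primitive. Its Perron--Frobenius eigenvalue is $\xi$, because $|\sigma^m(r)|$ is comparable to $\xi^m$. Let $p$ be the left eigenvector with $\sum_rp_r|r|=1$. Its entries are positive and lie in $\QQ(\xi)$. Let $\tau:\QQ(\xi)\to\CC$ be the embedding with $\tau(\xi)=\xi_*$, and put $p^*_r=\tau(p_r)$. Then
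$$
p\mathsf A=\xi p,\qquad p^*\mathsf A=\xi_*p^* .
$$

Apply $\sigma^m$ to a sequence cut into return words. Every block $\sigma^m(r)$ begins with $\sigma^m(b)$ and ends with $\sigma^m(e)$. Since $f$ is locally constant, for $m\ge m_0$ the potential on such a block is a word $w_{m,r}$ that depends only on $m$ and $r$. For fixed $m$, these words have a common prefix and a common suffix, each of length at least $c\xi^m$. The word $w_{m+1,r}$ is a concatenation in which $w_{m,r'}$ occurs $\mathsf A_{rr'}$ times. For $z\notin\Sigma$, set
$$
t_{m,r}(z)=\tr M(z,w_{m,r}),\qquad d(z)=\log\Big(2+\frac1{\dist(z,\Sigma)}\Big).
$$

\begin{lemma}\label{mult}
There are constants $C,C_1$ such that the following hold for all $z\notin\Sigma$.

{\rm(a)} If $ww'$ is admissible, then
$$
\big|\log\|M(z,ww')\|-\log\|M(z,w)\|-\log\|M(z,w')\|\big|\le Cd(z).
$$

{\rm(b)} If $m\ge m_0$ and $\xi^m\gamma(z)\ge C_1d(z)$, then for every $r\in\mathcal R$,
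$$
\big|\log|t_{m,r}(z)|-\log\|M(z,w_{m,r})\|\big|\le Cd(z),\qquad
\Big|\frac{t_{m+1,r}(z)}{\prod_{r'}t_{m,r'}(z)^{\mathsf A_{rr'}}}-1\Big|\le\frac12 .
$$
\end{lemma}

We postpone the proof and first draw the consequences. By (a), the vectors $\ell_m=(\log\|M(z,w_{m,r})\|)_{r\in\mathcal R}$ obey $\ell_{m+1}=\mathsf A\ell_m+O(d(z))$. Since $|\xi_*|>1$, the limit
$$
\gamma_*(z)=\lim_{m\to\infty}\xi_*^{-m}\,p^*\ell_m
$$
exists, and
\begin{equation}\label{gstar}
|\gamma_*(z)|\le C|\xi_*|^{-m}\Big(d(z)+\max_r\log\|M(z,w_{m,r})\|\Big)\qquad\text{for every }m\ge m_0 .
\end{equation}
We call $\gamma_*$ the conjugate Lyapunov exponent. The same limit formed with $\xi$ and $p$ equals $\gamma(z)$, because $\sum_rp_r|w_{m,r}|=\xi^m$. By (b), locally uniformly on $\CC\setminus\Sigma$,
\begin{equation}\label{limits}
\gamma=\lim_{m\to\infty}\xi^{-m}\sum_rp_r\log|t_{m,r}|,\qquad
\gamma_*=\lim_{m\to\infty}\xi_*^{-m}\sum_rp^*_r\log|t_{m,r}| .
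\end{equation}
In particular, $\gamma_*$ is a complex-valued harmonic function on $\CC\setminus\Sigma$.

\medskip

\noindent{\it Proof of Theorem \ref{pisot}.} Suppose that the $\limsup$ is finite for some $I$ and $\eta$. By Lemma~\ref{trap},
\begin{equation}\label{assume}
\log\Lambda(E,L)\le CL^\eta\qquad\text{for all }E\in I\cap\Sigma\text{ and }L\ge2 .
\end{equation}
As $\Sigma$ is nowhere dense, we can choose a closed disc $\DD$, centered on the real axis, with $\DD\cap\RR\subset I$, $\DD\cap\Sigma\ne\emptyset$ and $\partial\DD\cap\Sigma=\emptyset$.

\medskip

\noindent{\it Step 1: $\gamma_*$ is dominated by $\gamma$.} Let $z\in\DD\setminus\Sigma$ with $d=d(z)$ large, and let $E\in\DD\cap\Sigma$ be a nearest point of $\Sigma$. Put $L=\lfloor cd^{1/\eta}\rfloor$ with $c$ small. By \eqref{norms} and \eqref{assume}, all admissible words of length at most $L$ have $\|M(E,w)\|\le B:=e^{d/2}$. Expanding the product in powers of $z-E$ gives
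$$
\|M(z,w)\|\le B\exp\big(LB|z-E|\big)\le eB
$$
for these words. Subadditivity gives $\gamma(z)\le L^{-1}\log(eB)$. We also use \eqref{gstar}, with the largest $m$ for which all $w_{m,r}$ have length at most $L$. This yields
\begin{equation}\label{decay}
\gamma(z)\le Cd(z)^{1-1/\eta},\qquad|\gamma_*(z)|\le Cd(z)^{1-\nu/\eta},
\end{equation}
and after enlarging $C$ these bounds hold on all of $\DD\setminus\Sigma$. Since $\eta<\nu<1$, both functions extend continuously by zero to $\DD\cap\Sigma$. The extension of $\gamma$ is the Lyapunov exponent itself, which vanishes on $\DD\cap\Sigma$ by \eqref{assume}.

On $\partial\DD$ we have $|\gamma_*|\le C_0\gamma$ for some $C_0$. The maximum principle extends this inequality to $\DD$. For $|s|=1$, the function $C_0\gamma+\Re(s\gamma_*)$ is thus continuous and non-negative on $\DD$, harmonic off $\Sigma$, and zero on $\Sigma$. It is therefore subharmonic in the interior of $\DD$.

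Let $E'<E''$ be points of $\RR\setminus\Sigma$ in the interior of $\DD$. Let $\Gamma$ be the boundary of the rectangle $[E',E'']\times[-1,1]$, and let $\Phi(F)=\frac1{2\pi}\oint_\Gamma\partial_nF$ denote the outward flux. Then $\Phi(\gamma)=N([E',E''])$. For functions harmonic off $\Sigma$, the contour may be deformed into $\DD$ without changing the flux. A subharmonic function has non-negative flux, and so
\begin{equation}\label{flux}
|\Phi(\gamma_*)|\le C_0\,N\big([E',E'']\big).
\end{equation}

\noindent{\it Step 2: there are many gaps on which $\gamma$ is not too small.} Consider the gaps of $\Sigma$ whose closures lie in $\DD$. Call the maximum of $\gamma$ over a gap its height. We claim that the sum of the heights is infinite; in other words, the Widom condition fails locally.

Indeed, $\gamma$ is concave on each gap and vanishes on $\DD\cap\Sigma$. If the sum were finite, $\gamma$ would have bounded variation on $\DD\cap\RR$. The function $\int\log(z-E)\,dN(E)$ is holomorphic in the upper half of $\DD$, continuous on its closure, and smooth on the semicircle. On the diameter it equals $\gamma(x)+i\pi N((x,\infty))$. So its boundary values would have bounded variation. By the F.~and M.~Riesz theorem \cite[Chapter~3]{du}, transplanted by a conformal map, such boundary values are absolutely continuous. Then $N$ would be absolutely continuous in the interior of $\DD\cap\RR$. This is impossible, since $N(\DD\cap\Sigma)>0$ and $\Sigma$ is a null set.

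Because $D\eta<1-\nu$, we can fix $\delta>0$ so small that
\begin{equation}\label{rho}
\rho=\frac{1+\delta}{1-\eta}\qquad\text{obeys}\qquad D(\rho-1)<\rho(1-\nu).
\end{equation}
By the claim, there are arbitrarily large $k$ for which at least $k$ of the gaps have height at least $h:=k^{-1-\delta}$. Among them choose two that are separated by the least $N$-mass, and let $E'<E''$ be the points at which $\gamma$ attains its maximum on them. Then
\begin{equation}\label{small}
0<N\big([E',E'']\big)\le2/k .
\end{equation}

\noindent{\it Step 3: the norm of a difference of gap labels.} Both $\gamma(x+iy)$ and $\dist(x+iy,\Sigma)$ increase with $|y|$. In view of \eqref{decay}, for large $k$ we thus have
$$
\gamma\ge h\qquad\text{and}\qquad d\le Ch^{-\eta/(1-\eta)}\qquad\text{on }\Gamma .
$$
We may therefore choose $m$, with $\xi^m$ comparable to $h^{-1/(1-\eta)}=k^\rho$, such that Lemma~\ref{mult}(b) applies on all of $\Gamma$ at every level $n\ge m$.

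Let $c_{n,r}=\Phi(\log|t_{n,r}|)$. This is the number of zeros of the polynomial $t_{n,r}$ inside $\Gamma$, so it is a non-negative integer. Rouch\'e's theorem gives the exact relation $c_{n+1}=\mathsf Ac_n$ for $n\ge m$. Put $x=\sum_rp_rc_{m,r}\in\QQ(\xi)$. Taking fluxes in \eqref{limits}, we find
$$
N\big([E',E'']\big)=\xi^{-m}x,\qquad\Phi(\gamma_*)=\xi_*^{-m}\tau(x).
$$
Hence \eqref{flux} and \eqref{small} say that
$$
|\tau(x)|\le C_0\,\xi^{-m(1-\nu)}x,\qquad0<x\le Ck^{\rho-1}.
$$
As all $p_r$ are positive, we have $x\ge c$ and $c_{m,r}\le Cx$. So every conjugate of $x$ has modulus at most $Cx$. There is an integer $q$, depending only on $p$, such that $qx$ is an algebraic integer. It is not zero, so its norm has modulus at least one. Therefore
$$
1\le C\,|\tau(x)|\,x^{D-1}\le C\,\xi^{-m(1-\nu)}x^D\le C\,k^{D(\rho-1)-\rho(1-\nu)} .
$$
For large $k$ this contradicts \eqref{rho}.\qed

\medskip

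\noindent{\it Remark.} We have shown that \eqref{assume} fails on every interval meeting $\Sigma$. By Baire's theorem, $\limsup_LL^{-\eta}\log\Lambda(E,L)=\infty$ for a dense $G_\delta$ set of $E\in\Sigma$.

\medskip

\noindent{\it Proof of Lemma \ref{mult}.} Write $d=d(z)$ and $\gamma=\gamma(z)$. Given $\omega$, let $u_\pm$ be the solutions with energy $z$ that are square summable at $\pm\infty$, and put $U_\pm(n)=(u_\pm(n+1),u_\pm(n))^T$. Let $\Pi_n$ be the projection of $\CC^2$ onto $U_-(n)$ along $U_+(n)$. For $M=M(z,\omega_1\dots\omega_L)$ we have $M\Pi_0=\Pi_LM$. Up to signs and additive constants $\pm1$, the entries of $\Pi_n$, $M(1-\Pi_0)$ and $M^{-1}\Pi_L$ are matrix elements of $(H_\omega-z)^{-1}$. Thus
\begin{equation}\label{green}
\|\Pi_n\|+\|M(1-\Pi_0)\|+\|M^{-1}\Pi_L\|\le Ce^d .
\end{equation}
Let $s=\|U_-(L)\|/\|U_-(0)\|$. By \eqref{green}, $s^{-1}\le Ce^d$, and so
$$
s\le\|M\|\le s\|\Pi_0\|+Ce^d\le Ce^{2d}s .
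$$
Since $\log s$ is additive along $\omega$, part (a) follows.

By subadditivity, for each $L$ some admissible word of length $L$ has $\log\|M\|\ge L\gamma$. Part (a) and linear repetitivity then give, for every admissible $w$,
\begin{equation}\label{lower}
\log\|M(z,w)\|\ge\lfloor|w|/\kappa\rfloor\,\gamma-Cd .
\end{equation}
Now take $\omega$ to be a concatenation of the words $w_{m+1,r}$, and regard it as a concatenation of the words $w_{m,r}$. Write $\varepsilon$ for any quantity bounded by $\exp(Cd-c\,\xi^m\gamma)$.

At a junction of two words, the transfer matrix of the common prefix maps the unit vector along $U_+$ to a vector of norm at most $Ce^d$, by \eqref{green}. By \eqref{lower}, $U_+$ is therefore within an angle $\varepsilon$ of the most contracted direction of that matrix. The same reasoning applies to $U_-$ and the inverse transfer matrix of the common suffix. Using \eqref{green} again, we see that the projections at all junctions are within $\varepsilon$ of a single rank-one projection $\Pi$ of norm at most $Ce^d$. For $M=M(z,w_{m,r})$, it follows that
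$$
M=\Pi M\Pi+O(\varepsilon\|M\|)=\tr(\Pi M)\,\Pi+O(\varepsilon\|M\|).
$$
If $C_1$ is large, this means that $M=t_{m,r}(z)\,(\Pi+O(\varepsilon))$. The first assertion of (b) is now clear. For the second, multiply the boundedly many matrices that make up $M(z,w_{m+1,r})$ and take the trace.\qed

\section{Positive solutions at the edge of the spectrum}

In this section we prove Theorem~\ref{trib}. At the top of the spectrum there are positive solutions, and the chain behaves like a string of resistors. We shall bound a fixed non-zero quantity by the fraction of the resistance carried by a porous set of bonds. Power-law bounds on solutions would force this fraction to tend to zero.

For a solution $\psi>0$ on $\ZZ$ with energy $E$, define
$$
r_j=\frac1{\psi(j)\psi(j+1)},\qquad R(J)=\sum_{j\in J}r_j .
$$

\begin{lemma}\label{resist}
Let $J'\subset J$ be intervals with $|J'|\ge\kappa L$ and $|J|\le L'$. Then $R(J)\le2K^2R(J')$, where $K=\Lambda(E,3L')/\Lambda(E,L)$.
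\end{lemma}

\noindent{\it Proof.} Let $a=\min J'$. The function $\phi(n)=\psi(n)\sum_{j=a}^{n-1}r_j$, with the usual sign convention for $n\le a$, is a solution. On $J'$ it obeys $|\phi|\le R(J')\psi$. Let $J_+$ be the interval of length $\kappa L$ immediately to the right of $J$. There $\phi\ge R([a,\max J])\psi$. Two applications of Lemma~\ref{compare} give
$$
R([a,\max J])\,\|\psi\|_{J_+}\le\|\phi\|_{J_+}\le K\|\phi\|_{J'}\le KR(J')\|\psi\|_{J'}\le K^2R(J')\|\psi\|_{J_+}.
$$
The part of $J$ to the left of $a$ is handled in the same way.\qed

\medskip

We now turn to the combinatorics of the $k$-bonacci substitution, $k\ge3$. Let $y$ be its one-sided fixed point, let $S$ be the shift, and put
$$
q_j=|\sigma^j(1)|,\qquad\ell_n=q_0+\dots+q_{n-1},\qquad y_{n,a}=\sigma^n(a)\,y .
$$
We have $q_j=2^j$ for $j<k$ and $q_j=q_{j-1}+\dots+q_{j-k}$ for $j\ge k$. The image under $\sigma$ of any word begins with $1$. By induction, the image under $\sigma^n$ of any infinite word begins with $\sigma^{n-1}(1)\cdots\sigma(1)\,1$. In particular, $y$ and $y_{n,a}=\sigma^n(ay)$ have the same first $\ell_n$ letters. The last letter of $\sigma^n(a)$ is $a+n$ modulo $k$. So every letter precedes arbitrarily long prefixes of $y$, and all the sequences $ay$ and $y_{n,a}$ are admissible.

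For $0\le t\le\ell_n$, let $e(n,a,t)$ be an edge joining the sequences $S^{\ell_n-t}y$ and $S^{\ell_n-t}y_{n,a}$. Let $\mathcal P$ be the set of sums $\sum_{j\in F}q_j$ over finite sets $F$ of non-negative integers whose elements differ by at least $k$.

\begin{lemma}\label{chain}
{\rm(a)} For all $n$ and all letters $a,a'$, the sequences $ay$ and $a'y$ are joined by a path of edges $e(n,\cdot,t)$ with $t\in\mathcal P$.

{\rm(b)} There is $c_0>0$ such that every sufficiently long interval $J$ contains an interval of length at least $c_0|J|$ that is disjoint from $\mathcal P$.
\end{lemma}

\noindent{\it Proof.} The edge $e(0,a,0)$ joins $ay$ to $y$. The definition of $\sigma$ gives
$$
y_{n,1}=y_{n+1,k},\qquad y=S^{q_n}y_{n+1,k},\qquad y_{n,a}=S^{q_n}y_{n+1,a-1}\quad(a\ge2).
$$
Hence $e(n,1,t)=e(n+1,k,t+q_n)$. For $a\ge2$, the endpoints of $e(n,a,t)$ are joined by the two edges $e(n+1,k,t)$ and $e(n+1,a-1,t)$. Refine a path repeatedly by these rules. The parameter $t$ changes only when the letter is $1$. It then increases by $q_n$, and the letter is reset to $k$. At each step the letter either drops by one or is reset to $k$. So two increases are at least $k$ steps apart, which proves (a).

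Let $M_j$ be the largest element of $\mathcal P$ that uses only indices below $j$. For $j<k$ we clearly have $M_j<q_j$. For $j\ge k$ we have $M_j=q_{j-1}+M_{j-k}$, and induction gives
$$
q_j-M_j>q_{j-2}+\dots+q_{j-k+1}\ge q_{j-2}.
$$
This is where $k\ge3$ is used. It follows that $\mathcal P$ is ordered lexicographically, and that two elements whose highest differing index is $j\ge k$ are more than $q_{j-2}$ apart. Given $t\in\mathcal P$ and $j\ge k$, consider the largest element of $\mathcal P$ that has the same indices $\ge j$ as $t$. It is less than $t+q_j$, and the next $q_{j-2}$ integers are not in $\mathcal P$. So $[t,t+2q_j]$ contains $q_{j-2}$ consecutive integers outside $\mathcal P$. Since $q_{j+1}\le2q_j$, part (b) follows.\qed

\medskip

\noindent{\it Proof of Theorem \ref{trib}.} Suppose that the $\limsup$ is finite for some $\alpha>0$. By Lemma~\ref{trap}, $\Lambda(E_*,L)\le L^C$ for all $L\ge2$.

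For $E>E_*$, the kernel of $(E-H_\omega)^{-1}$ is positive. So the solution $\psi$ that is square summable at $+\infty$ can be taken positive on all of $\ZZ$. For $E$ near $E_*$, the difference equation then confines the ratios of its neighboring values to a fixed compact subinterval of $(0,\infty)$. The ratio $\psi(1)/\psi(0)$ is a diagonal element of the half-line resolvent. It therefore depends only on $x=x_1x_2\dots$ and is monotone in $E$. Denote its limit as $E\downarrow E_*$ by $m(x)$. For each two-sided sequence we obtain a positive solution with energy $E_*$ and $\psi(j+1)/\psi(j)=m(x_{j+1}x_{j+2}\dots)$. In particular,
$$
m(ay)^{-1}+m(y)=E_*-v(a).
$$
As $v$ is not constant, there are letters with $m(ay)\ne m(a'y)$. We will show that, on the contrary, $m(ay)=m(a'y)$.

Fix an integer $b\ge\max\{4,3\kappa,3/c_0\}$, and for $j\ge3$ put
$$
K_j=\Lambda(E_*,b^{j+3})/\Lambda(E_*,b^{j-2}).
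$$
By Lemma~\ref{resist}, every positive solution obeys
\begin{equation}\label{double}
R(J)\le2K_j^2R(J')\qquad\text{if }J'\subset J,\quad|J'|\ge b^{j-1},\quad|J|\le b^{j+2}.
\end{equation}
The power-law bound gives $\sum_{j\le i}\log K_j\le Ci$. Hence there is $K$ such that, for all large $i$, at least half of the indices $j\le i$ have $K_j\le K$. Take a large $i$ with $K_i\le K$, and choose $n$ with $b^i\le\ell_n<b^{i+1}$. Write $\ell=\ell_n$.

Let $\psi$ and $\psi'$ be the positive solutions for two-sided extensions of $y$ and of $y_{n,a''}$, where $a''$ is any letter. Let $R$ and $R'$ be their resistances. They solve the same equation at the sites $1,\dots,\ell$. Thus $\varrho=\psi'/\psi$ obeys
$$
\varrho(j+1)-\varrho(j)=Wr_j\qquad(0\le j\le\ell)
$$
with a constant $W$. In particular $\varrho$ is monotone on $[0,\ell+1]$. Summing the corresponding relation for $1/\varrho$ gives
$$
R'([s,s'-1])=\frac{R([s,s'-1])}{\varrho(s)\varrho(s')}\qquad(0\le s<s'\le\ell+1).
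$$
Apply this to the two halves $J_1,J_2$ of $[0,\ell]$. By \eqref{double},
$$
\frac{\varrho(\ell+1)}{\varrho(0)}=\frac{R'(J_1)R(J_2)}{R'(J_2)R(J_1)}\in\big[(2K^2)^{-2},(2K^2)^2\big].
$$
Moreover, $|W|R([0,\ell])\le\max\varrho$. Therefore, for $0\le j\le\ell$,
$$
\big|m(S^jy_{n,a''})-m(S^jy)\big|=\frac{\psi(j+1)}{\psi(j)}\,\frac{|W|r_j}{\varrho(j)}\le C\,\frac{r_j}{R([0,\ell])},
$$
with $C$ independent of $n$. We may take the path in Lemma~\ref{chain}(a) to use each edge at most once. Summing along it, we obtain
\begin{equation}\label{fraction}
|m(ay)-m(a'y)|\le C\,\frac{R(\mathcal Q\cap[0,\ell])}{R([0,\ell])},\qquad\mathcal Q=\ell-\mathcal P .
\end{equation}

Consider the grid of intervals $[sb^j,(s+1)b^j)$. By Lemma~\ref{chain}(b), for $j\ge j_0$ each grid interval of length $b^{j+1}$ contains a grid interval of length $b^j$ that is disjoint from $\mathcal Q$. By \eqref{double}, the latter carries at least the fraction $1/(2K_j^2)$ of the resistance of the former. Hence
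$$
R(\mathcal Q\cap[0,\ell])\le\prod_{j=j_0}^{i}\Big(1-\frac1{2K_j^2}\Big)R\big([0,b^{i+1})\big)\le Ce^{-ci}R([0,\ell]).
$$
Letting $i\to\infty$ in \eqref{fraction} gives $m(ay)=m(a'y)$, a contradiction.\qed

\section{Single-site defects and subordinacy}

In this section $\omega,\tilde\omega\in\Omega$ differ only at the origin, where $\tilde\omega_0-\omega_0=\lambda\ne0$. We write $\mu$ for the spectral measure of $(H_\omega,\delta_0)$, and
$$
g_z=(H_\omega-z)^{-1}\delta_0,\qquad G(z)=g_z(0).
$$
The measure $\mu$ is singular, so $|G(E+i\epsilon)|\to\infty$ as $\epsilon\downarrow0$ for $\mu$-almost every $E$. This is the fact behind the Aronszajn--Donoghue theorem on rank-one perturbations. Here it means that the defect becomes an increasingly strong barrier, copies of which recur on every scale. Theorem~\ref{defect} will be deduced from the following estimate.

\begin{lemma}\label{growth}
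There is $c_1>0$, depending only on $\kappa$, such that for $\mu$-almost every $E$ we have $\log\Lambda(E,L)\ge L^{c_1}$ for all sufficiently large $L$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{defect}.} Let $\mathcal G_n$ be the compact set of $E\in\Sigma$ with $\log\Lambda(E,L)\ge L^{c_1}$ for all $L\ge n$. By Lemma~\ref{growth}, the union of these sets carries $\mu$. By Lemma~\ref{trap}, $N$ is not H\"older continuous. The same lemma shows that, for $L\ge n$, a subset of $\mathcal G_n$ whose points are more than $6L\exp(-L^{c_1})$ apart has at most $3\kappa^2L$ elements. Thus each $\mathcal G_n$ has upper box dimension zero, and the union has packing dimension zero.

For the dynamical statement, put $\epsilon=1/T$ and $Y=(\log T)^{2+1/c_1}$. By Plancherel's theorem, the quantity in \eqref{slow}, with cutoff $Y$, equals
\begin{equation}\label{planch}
\frac1\pi\int_\RR\epsilon\sum_{|n|>Y}|g_{x+i\epsilon}(n)|^2\,dx .
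\end{equation}
The integrand is at most $\epsilon\|g_{x+i\epsilon}\|^2=\Im\,G(x+i\epsilon)$. Fix $n_0$ and $a\ge1$, and suppose that $|x-E|\le a\epsilon$ for some $E\in\mathcal G_{n_0}$. Write $g=g_{x+i\epsilon}$. For $n\ge0$, Green's identity gives
$$
F(n):=\epsilon\sum_{j>n}|g(j)|^2=\big|\Im\big(g(n+1)\overline{g(n)}\big)\big| .
$$
Adding a site to an interval of length at least two multiplies $\Lambda_J$ by a bounded factor. By \eqref{sandwich} and the definition of $\mathcal G_{n_0}$, for large $T$ there is therefore an interval $J=[n+1,n']$ with
$$
1\le\epsilon\Lambda_J\le C,\qquad|J|\le C(\log T)^{1/c_1}.
$$
Let $g_0$ be the solution with energy $E$ that agrees with $g$ at $n$ and $n+1$. The Wronskian of its real and imaginary parts has modulus $F(n)$. By the definition of $\Lambda_J$,
$$
\|g_0\|_J^2\ge2\|\Re\,g_0\|_J\,\|\Im\,g_0\|_J\ge2\Lambda_JF(n).
$$
Now \eqref{volterra} gives $\epsilon\|g\|_J^2\ge c(a)F(n)$, that is, $F(n')\le(1-c(a))F(n)$. Iterate this $\lceil\log T\rceil$ times, and argue in the same way on the left half-line. We find that the integrand in \eqref{planch} is at most $T^{-c(a)}\Im\,G(x+i\epsilon)$ for these $x$.

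The remaining $x$ are at distance more than $a\epsilon$ from $\mathcal G_{n_0}$. Over them, $\frac1\pi\Im\,G(x+i\epsilon)$ has integral at most $\mu(\RR\setminus\mathcal G_{n_0})+1/a$. Letting $T\to\infty$, and then $a,n_0\to\infty$, proves \eqref{slow}.\qed

\medskip

\noindent{\it Proof of Lemma \ref{growth}.} Let $b=3\kappa$. For $j\ge1$, put
$$
J=[-\kappa b^j,\kappa b^j],\qquad K_j=\Lambda(E,b^{j+1})/\Lambda(E,b^j).
$$
Let $v$ be the solution for $H_\omega$ with $v(0)=0$ and $v(1)=1$. Let $u$ be the solution with $u(0)=1$ that is orthogonal to $v$ in $\ell^2(J)$. Set $A=\|u\|_J\ge1$ and $B=\|v\|_J$, so that $\Lambda_J(\omega)=AB$. Let $v_+$ and $v_-$ be the restrictions of $v$ to the positive and to the negative sites, and put $B_\pm=\|v_\pm\|_J$. We compare $B/A$ first with $K_j$ and then with $G$.

The sequences $u-\lambda v_+$ and $v$ are solutions for $H_{\tilde\omega}$ with Wronskian one. In $\ell^2(J)$, the distance from $v_+$ to the line $\RR v$ is $B_+B_-/B$. Hence
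$$
\Lambda_J(\tilde\omega)=B\cdot\dist(u-\lambda v_+,\RR v)\ge|\lambda|B_+B_--AB .
$$
Since $\tilde\omega\in\Omega$, \eqref{sandwich} gives $\Lambda_J(\tilde\omega)\le K_jAB$. Lemma~\ref{compare} gives $B\le K_jB_\pm$. Combining these inequalities,
\begin{equation}\label{barrier}
|\lambda|\,B/A\le2K_j^3 .
\end{equation}

Next, let $\epsilon_j=1/(2AB)$, which tends to zero as $j\to\infty$. Write $g=g_{E+i\epsilon_j}$ and $G=g(0)$. Let $g_0$ be the function that agrees with $g$ at $-1,0,1$ and solves the equation with energy $E$ at all sites other than $0$. It has the form $g_0=Gu+a_+v_++a_-v_-$. The equation for $g$ at the origin shows that $a_+-a_-=1+i\epsilon_jG$. By \eqref{volterra} on each side of the origin, and since $\epsilon_j\|g\|^2=\Im\,G$,
$$
\|g_0\|_J\le\tfrac32\|g\|\le\tfrac32\big(2AB|G|\big)^{1/2}.
$$
On the other hand, $\|Gu+a_-v\|_J\ge|G|A$ by orthogonality, and $\epsilon_jB\le A/2$. So
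$$
\|g_0\|_J\ge|G|A-(1+\epsilon_j|G|)B\ge\tfrac12|G|A-B .
$$
These two estimates imply
\begin{equation}\label{subord}
|G(E+i\epsilon_j)|\le25\,B/A .
\end{equation}

By \eqref{barrier} and \eqref{subord}, $K_j\to\infty$ for $\mu$-almost every $E$. In particular, $\Lambda(E,b^j)\ge b^{5j}$ for large $j$. We now feed this information back into \eqref{barrier}.

Let $u_E(n)$ be the density with respect to $\mu$ of the mixed spectral measure of $\delta_0$ and $\delta_n$. For $\mu$-almost every $E$, the sequence $u_E$ is a solution with $u_E(0)=1$. Also $\int u_E(n)^2\,d\mu\le1$ for every $n$. Hence $\sum_nu_E(n)^2/(1+n^2)<\infty$ almost everywhere. Since $u$ has the smallest norm on $J$ among the solutions equal to one at the origin, $A^2\le C(E)b^{2j}$. Therefore
$$
\frac BA=\frac{\Lambda_J(\omega)}{A^2}\ge\frac{\Lambda(E,b^j)}{C(E)b^{2j}}\ge\frac2{|\lambda|}\,\Lambda(E,b^j)^{1/2}
$$
for large $j$. By \eqref{barrier}, $\Lambda(E,b^{j+1})\ge\Lambda(E,b^j)^{7/6}$ for large $j$. The lemma follows with any $c_1<\log(7/6)/\log b$.\qed

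\medskip

\noindent{\it Proof of Corollary \ref{circle}.} We have $\|n\theta\|\ge c/|n|$ for $n\ne0$. If $\zeta=p/q$, this gives $\|\zeta-n\theta\|\ge\|qn\theta\|/q\ge c/(q^2|n|)$. So rational $\zeta$ satisfy the hypothesis.

Under the hypothesis, the points $-n\theta$ and $\zeta-n\theta$, $0\le n<L$, cut the circle into arcs of length at least $c/L$. The word of length $L$ read from the phase $\beta$ is constant on each arc. Every orbit segment of length $CL$ meets every such arc, because $\theta$ has bounded coefficients. The subshift is thus linearly repetitive, and it is aperiodic because $\theta$ is irrational. The sequence with $\beta=0$ and the limit of the sequences as $\beta\uparrow0$ both belong to it. They differ exactly at those $n$ for which $n\theta$ equals $0$ or $\zeta$ modulo one, that is, only at $n=0$. Theorem~\ref{defect} applies.\qed

\end{document}
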